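\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={15cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathsf A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Flutter of a body in a 2D laminar flow]{Flutter of a spring-mounted body\\ immersed in a 2D laminar flow}
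\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady viscous stream can keep an elastically mounted rigid body in self-sustained oscillation. The fluid obeys the Navier-Stokes equations in a bounded planar channel with time-independent inflow and outflow, and the body can slide vertically and rotate. For Poiseuille inflow, every smooth shape, almost every size and position, and every Reynolds number outside a discrete set, we find masses and linear springs for which a Hopf bifurcation takes place. No spectral hypothesis is made and no computer is used. At small Reynolds numbers and with suitable hardening springs, the equilibrium is unique but loses its stability to an exponentially stable periodic motion. A slightly eccentric circular cylinder flutters whatever its mass. We also determine the lowest wind speed that can sustain a given small frequency.\\
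\textbf{Mathematics Subject Classification:} 35Q35, 35B32, 76D05, 74F10.
\end{abstract}

\maketitle

\section{Introduction}

Fix $L>H>0$ and let $R=(-L,L)\times(-H,H)$ be a channel containing a rigid body $B$. We take $B$ to be the closure of a smooth simply connected domain, with centre of mass at the origin. The body can slide vertically and turn about its centre of mass. In position $q=(h,\theta)$ it occupies $B_q=he_2+Q_\theta B$, where $Q_\theta$ is the rotation by $\theta$, and it leaves the region $\Omega_q=R\setminus B_q$ to the fluid. With density and viscosity scaled to one, the fluid satisfies
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0\qquad\text{in }\Omega_{q(t)} .
\end{equation}
It is driven by a horizontal inflow and outflow that do not depend on time. Their strength $\lambda$ plays the role of the Reynolds number.

The body feels the lift and the torque of the fluid, and it is held by undamped springs. With $\theta$ frozen, Bocchi and Gazzola \cite{BG} proved that these effects balance in exactly one position when $\lambda$ is small. They bring in $\theta$ when they turn to the deck of a suspension bridge, and they single out the $\omega$-limit sets of the evolution problem as the object of physical interest. The underlying question is whether a steady wind can keep the body oscillating. Engineers call this \emph{flutter}.

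The rigorous results on spring-mounted bodies fall into two groups. Those of the first group say that nothing happens for small $\lambda$: the equilibrium is unique \cite{BBGGP,BG,BoGaGa,BGP} and it attracts the solutions \cite{BHPS,GPP}. In particular, \cite{BHPS} treats an ellipse with our two degrees of freedom in an infinite channel. Those of the second group are conditional. For a translating body in a three-dimensional stream, Galdi \cite{GaldiHopf} and Bonheure, Galdi and Gazzola \cite{BGGHopf} obtain periodic solutions \emph{provided} that a simple, non-resonant eigenvalue crosses the imaginary axis transversally. In \cite{BGGHopf} these hypotheses are left to numerical tests, and the stability of the bifurcating motion is posed as an open problem. Hypotheses of this kind have been checked by computer for a forced flow without a body \cite{AK}. We know of no earlier verification for a spring-mounted rigid body.

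We show that flutter does occur in the channel. Take the Poiseuille inflow and {\it any shape}. For all sizes outside a discrete set, almost every position, and {\it every Reynolds number outside a discrete set}, there are masses and Hookean springs for which periodic solutions bifurcate from an equilibrium at that Reynolds number. For small Reynolds numbers we also prove that the oscillation can be made stable. Thus, once torsion is allowed, the unique equilibrium may be unstable and an open set of initial data may have a cycle as $\omega$-limit set.

The mechanism is classical in aeroelasticity: forces that do not derive from a potential can feed a pair of coupled oscillators \cite{Bolotin,Theodorsen,Ziegler}. In that literature the fluid forces come from an approximate model. Here they come from \eqref{NS}, and we must prove that they are not conservative, also at Reynolds numbers where almost nothing is known about the flow.

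In Section \ref{sec-fluid} we continue the steady flow past the clamped body to arbitrarily large $\lambda$ along a locally analytic curve, using the theory of Dancer \cite{BT,Dancer}. This curve will carry information from the Stokes regime to large Reynolds numbers.

In Section \ref{sec-FSI} we set up the fluid-structure-interaction (FSI) problem and state the main results, Theorems \ref{main} and \ref{stable}. Their only hypothesis is that one number, computed from the Stokes equations, does not vanish. Theorem \ref{circ} verifies it for every shape and is proved in Section \ref{sec-circ}. The idea is that the mean torque over a full turn measures the ambient vorticity, which varies with the height. The main results are proved in Section \ref{sec-proof}, where the spectral problem is reduced to a $2\times2$ impedance matrix. Such matrices are used for numerical predictions in \cite{Mouyen,Sabino}.

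Section \ref{sec-sym} deals with the circular cylinder on the axis of the channel, and shows that the body need not be heavy. In Section \ref{sec-bridge} we return to the deck of a bridge and compute its lowest flutter speed.

\section{Steady fluid boundary-value problem}\label{sec-fluid}

Set $r_B=\max_{B}|x|$, assume that $r_B<H$, and let $\mathcal Q=(-H+r_B,H-r_B)\times\R$, so that $B_q\subset R$ for $q\in\mathcal Q$. The boundary data are those of \cite{BG}. Let $U\ge0$ and let $V_{\rm in},V_{\rm out}\in W^{2,\infty}(-H,H)$ have the same integral, vanish at $-H$ and equal $U$ at $H$. Let $g$ be $0$ on the bottom of $R$, $Ue_1$ on the top, $V_{\rm in}(x_2)e_1$ on the left side and $V_{\rm out}(x_2)e_1$ on the right side. The steady flow past the clamped body solves
\begin{equation}\label{steady}
-\Delta u+u\cdot\nabla u+\nabla p=0,\quad\nabla\cdot u=0\ \text{ in }\Omega_q,\qquad u_{|\partial R}=\lambda g,\quad u_{|\partial B_q}=0 .
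\end{equation}

Fix $q_*=(h_*,\theta_*)\in\mathcal Q$ and write $\Omega=\Omega_{q_*}$. Let $L^2_\sigma$ be the closure in $L^2(\Omega)$ of the compactly supported solenoidal fields, let $\mathsf P$ be the orthogonal projection onto it, and put $W=H^1_0(\Omega)\cap L^2_\sigma$ and $\D=H^2(\Omega)\cap W$. The Stokes operator $-\mathsf P\Delta:\D\to L^2_\sigma$ is an isomorphism; see \cite{KO} for the corners and \cite[Chapter IV]{Galdi} for the rest of the boundary.

\begin{definition}
A solution $(u,p)\in H^2(\Omega)\times H^1(\Omega)$ of \eqref{steady} is \emph{nondegenerate} if $\A v:=\mathsf P(-\Delta v+u\cdot\nabla v+v\cdot\nabla u)$ defines an isomorphism from $\D$ onto $L^2_\sigma$.
\end{definition}

To compare different positions we use a standard change of variables, cf.\ \cite{BG,Takahashi}. Choose $\chi\in C_c^\infty(R)$ equal to $1$ near $B_{q_*}$ and set, for $q$ near $q_*$,
\[
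\Phi_q(x)=x+\chi(x)\big(he_2+Q_{\theta-\theta_*}(x-h_*e_2)-x\big),\qquad
P_qv=\Big(\frac{D\Phi_q\,v}{\det D\Phi_q}\Big)\circ\Phi_q^{-1}.
\]
The diffeomorphism $\Phi_q$ maps $\Omega$ onto $\Omega_q$, is rigid near the body, and is analytic in $q$ with values in every $C^k(\overline R)$. The Piola transform $P_q$ maps $L^2_\sigma$, $W$, $\D$ onto the corresponding spaces on $\Omega_q$.

We also need an extension of $g$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, and let $\chi_0(x_1)$ be smooth, equal to $1$ near $-L$ and to $0$ near $L$. Then $\psi=-\chi_0\int_{-H}^{x_2}V_{\rm in}-(1-\chi_0)\int_{-H}^{x_2}V_{\rm out}$ satisfies $\nabla^\perp\psi=g$ on $\partial R$. Put $s=\nabla^\perp(\chi_1\psi)\in H^2(R)$, where $\chi_1$ is smooth, equals $1$ near $\partial R$ and vanishes on the support of $\chi$. The solutions of \eqref{steady} have the form $u=P_q(\lambda s+v)$ with $v\in\D$.

\begin{theorem}\label{fluid}
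\begin{enumerate}
\item[(i)] A nondegenerate solution at $(\lambda_*,q_*)$ continues in a locally unique way to nearby $(\lambda,q)$. The functions $v\in\D$ and $p\circ\Phi_q\in H^1(\Omega)/\R$ are analytic in $(\lambda,q)$.
\item[(ii)] Let $h_1<H-r_B$. If $|\lambda|$ is small, then for all $q$ with $|h|\le h_1$ problem \eqref{steady} has exactly one solution, and it is nondegenerate.
\item[(iii)] There is a continuous curve $(\lambda(t),v(t))$, $t\ge0$, of solutions in $\Omega$ that leaves $(0,0)$ along the solutions of {\rm(ii)} with $\lambda>0$ and satisfies $\lambda(t)\to+\infty$. It has a local analytic reparametrization near each $t$. The solution is nondegenerate except for finitely many $t$ in each bounded interval.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Local theory.} Test \eqref{steady} with $P_q\varphi$, $\varphi\in L^2_\sigma$, and change variables. This gives an equation in $L^2_\sigma$ that is quadratic in $(\lambda,v)$, with coefficients analytic in $q$. Its $v$-derivative at $q_*$ is $\A$. The Implicit Function Theorem gives (i), the pressure being recovered from $\nabla p=\Delta u-u\cdot\nabla u$.

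The data have zero flux through each component of the boundary. Hence Hopf's extension bounds all solutions in $H^1$ when $\lambda$ stays in a bounded set \cite[Section IX.4]{Galdi}. Since $\|u\cdot\nabla u\|_{L^2}\le C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2}$, they are bounded in $H^2$ as well. For small $\lambda$ the bound is $C|\lambda|$, uniformly on compact sets of positions, and the usual energy argument gives (ii), as in \cite[Theorem 2.2]{BG}.

{\it Global curve.} We use the analytic global implicit function theorem; see \cite[Theorem 9.1.1]{BT} and \cite[Theorem B.1]{CWW}. It applies to an analytic equation in $(\lambda,v)$ whose $v$-derivative is Fredholm of index zero, whose bounded closed sets of solutions are compact, and which has a nondegenerate solution. It extends the local branch to a continuous, locally analytically reparametrizable curve, on which the degenerate parameter values do not accumulate. The curve either tends to infinity in norm or is periodic. It visits a nondegenerate point twice only if it is periodic, and then the two parameter values differ by a multiple of the period.

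The hypotheses hold because $u\mapsto u\cdot\nabla u$ is compact from $H^2$ to $L^2$. If the curve came back to $\lambda=0$, then by (ii) it would run backwards along its initial arc, which the last property forbids. So it stays in $\{\lambda>0\}$ and tends to infinity. The a priori bound then forces $\lambda(t)\to+\infty$.
\end{proof}

\section{Self-excited oscillations of a FSI problem}\label{sec-FSI}

Let $x^\perp=(-x_2,x_1)$, and let $\rho_1=e_2$ and $\rho_2=(x-he_2)^\perp$ be the admissible rigid velocities. The lift $\mathcal L$ and the torque $\mathcal T$ form the vector
\[
\F=(\mathcal L,\mathcal T)=\Big(-\int_{\partial B_q}\mathbb T(u,p)n\cdot\rho_j\Big)_{j=1,2},\qquad\mathbb T(u,p)=2\mathbb D(u)-p\I ,
\]
where $\mathbb D(u)$ is the symmetric gradient and $n$ points out of the fluid. The body has mass $m$ and radius of gyration $r$, and we put $M=m\operatorname{diag}(1,r^2)$. The springs have the convex potential
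\begin{equation}\label{pot}
\Pi(q)=\tfrac12K(q-q_0)\cdot(q-q_0)+\tfrac\beta4\big(b\cdot(q-q_*)\big)^4,
\end{equation}
with $K$ symmetric and positive definite, $q_0,b\in\R^2$ and $\beta\ge0$. The case $\beta=0$ is Hooke's law, while $\beta>0$ describes hardening springs. We call $(M,\Pi)$ a \emph{structure}. The FSI problem is \eqref{NS} together with
\begin{equation}\label{FSI}
u_{|\partial R}=\lambda g,\qquad u_{|\partial B_{q(t)}}=\dot h\rho_1+\dot\theta\rho_2,\qquad M\ddot q+\nabla\Pi(q)=\F .
\end{equation}
Its equilibria are the solutions of \eqref{steady} with $\nabla\Pi(q)=\F$. Stability always refers to the norm of $(q,\dot q,u\circ\Phi_q)$ in $\R^4\times H^1(\Omega)$. We shall see in Subsection \ref{sub-imp} that the problem is parabolic and that its linearization at an equilibrium has discrete spectrum.

\begin{definition}\label{def-flutter}
A structure \emph{flutters} at $(\lambda_*,q_*)$ with frequency $\omega>0$ if it has an analytic branch of equilibria, with positions $q_\lambda$ and $q_{\lambda_*}=q_*$, whose linearizations have the following properties. At $\lambda_*$, the number $i\omega$ is an algebraically simple eigenvalue and $ik\omega$ is not an eigenvalue for any integer $k\ne\pm1$. The continuation $z(\lambda)$ of $i\omega$ satisfies $\re z'(\lambda_*)\ne0$.
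\end{definition}

Along a branch of nondegenerate steady flows, $\F=\F(\lambda,q)$ is analytic by Theorem \ref{fluid}. For small $\lambda$ we have $\F=\lambda\F^0(q)+O(\lambda^2)$, where $\F^0=(\mathcal L^0,\mathcal T^0)$ is the force of the Stokes flow with data $g$. The number
\[
a^0(q)=\tfrac12\big(\partial_h\mathcal T^0-\partial_\theta\mathcal L^0\big)
\]
measures the failure of $\F^0$ to be a gradient. Let also $D^0(q)$ be the Stokes resistance matrix: a body moving with velocity $\dot q$ in a Stokes fluid with $g=0$ feels the force $-D^0\dot q$. This matrix is symmetric and positive definite. Our main result has no restriction on the size of the Reynolds number.

\begin{theorem}\label{main}
Assume that $a^0(q_*)\ne0$ and fix $r>0$. There is a set $\mathcal E\subset(0,\infty)$, finite in every bounded interval, with the following property. For each $\lambda_*\in(0,\infty)\setminus\mathcal E$ there is $\omega>0$ such that, for every large $m$, one can choose $K$ and $q_0=q_*+O(1/m)$ so that the structure with $\beta=0$ flutters at $(\lambda_*,q_*)$ with frequency $\omega$. In particular, \eqref{NS}, \eqref{FSI} has a family of non-constant time-periodic solutions, defined for small $\sigma\ne0$, with
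\[
\lambda=\lambda_*+O(\sigma^2),\qquad q(t)=q_*+2\sigma\re\big(\xi e^{i\omega_\sigma t}\big)+O(\sigma^2),\qquad\omega_\sigma=\omega+O(\sigma^2),
\]
where $\xi\in\mathbb C^2\setminus\{0\}$. For suitable $b$ and $\beta>0$ the same holds and, in addition, these solutions exist for every $\lambda$ on one side of $\lambda_*$ and close to it, with amplitude of order $|\lambda-\lambda_*|^{1/2}$.
\end{theorem}

The conditions in Definition \ref{def-flutter} survive small perturbations, with a small shift of $(\lambda_*,q_*,\omega)$. Hence flutter occurs for an open set of $(m,r,K,q_0)$. At small Reynolds numbers we can also identify the long-time behavior.

\begin{theorem}\label{stable}
Assume that $a^0(q_*)\ne0$. Fix $r>0$, $\vartheta\in(0,1)$ and $h_1\in(|h_*|,H-r_B)$. There is $\Lambda>0$ such that, if
\begin{equation}\label{range}
0<\lambda_*<\Lambda,\qquad0<\omega\le\vartheta\,\frac{|a^0(q_*)|}{\sqrt{\det D^0(q_*)}}\,\lambda_*,
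\end{equation}
then for every large $m$ there are a potential \eqref{pot} and $\delta>0$ with the following properties.
\begin{enumerate}
\item[(i)] For $0\le\lambda<\lambda_*+\delta$ there is exactly one equilibrium with $|h|\le h_1$.
\item[(ii)] This equilibrium is exponentially stable for $\lambda<\lambda_*$ and unstable for $\lambda>\lambda_*$. The structure flutters at $(\lambda_*,q_*)$ with frequency $\omega$.
\item[(iii)] For $\lambda_*<\lambda<\lambda_*+\delta$ there is a periodic solution in which the body oscillates with amplitude of order $(\lambda-\lambda_*)^{1/2}$. Every solution that starts close enough to its orbit is global and converges exponentially to one of its time translates.
\end{enumerate}
\end{theorem}

It remains to decide when $a^0\ne0$. Let $u^0$ be the Stokes flow with data $g$ in the \emph{empty} channel $R$.

\begin{theorem}\label{circ}
Let $B$ have any shape and replace it by $\eps B$. There is $\kappa_B>0$ such that, as $\eps\to0$ and locally uniformly for $|h|<H$,
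\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}a^0(h,\theta)\,d\theta=\eps^2\Big(\frac{\kappa_B}4\,\partial_2\curl u^0(0,h)+O\big(|\log\eps|^{-1}\big)\Big).
\end{equation}
Assume that $h\mapsto\curl u^0(0,h)$ is not constant. Then, for every $\eps\in(0,H/r_B)$ outside a set with no accumulation point in $[0,H/r_B)$, we have $a^0\neq0$ on an open set of positions of full measure.
\end{theorem}

If $V_{\rm in}=V_{\rm out}=V$ is a quadratic polynomial, then $u^0=V(x_2)e_1$ and $\partial_2\curl u^0=-V''$. So Theorem \ref{circ} covers the Poiseuille flow and every Couette-Poiseuille flow with $V''\neq0$.

These results have some limits. The structures in Theorems \ref{main} and \ref{stable} are heavy and have two nearly equal natural frequencies; Section \ref{sec-sym} removes the first restriction for one body. We do not claim that the periodic solutions are stable at large Reynolds numbers. Finally, both degrees of freedom are used, and we make no claim about the problem with $\theta$ frozen.

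\section{Proof of Theorem \ref{circ}}\label{sec-circ}

The body is $X+\eps B^\theta$, where $B^\theta=Q_\theta B$ and $X=he_2$. In view of Section \ref{sec-sym} we let $X$ vary in any compact subset of $R$. All the estimates below are uniform in $\theta$ and $X$, and remain true after taking up to two derivatives in $X$. Put $\ell=\frac1{4\pi}\log\frac1\eps$.

{\it Representation of the forces.} The Green matrix of the Stokes system in $R$ is $\mathbb E(x-x')+\mathbb H(x,x')$, where
\[
\mathbb E(x)=\frac1{4\pi}\Big(-\log|x|\,\I+\frac{x\otimes x}{|x|^2}\Big)
\]
and $\mathbb H$ is smooth in $R\times R$ and solenoidal in each variable. Let $\mathcal Z$ be the space of vector fields in $H^{1/2}(\partial B^\theta)$ with zero flux. For $\phi$ in the dual space $\mathcal Z'$, denote its total mass by $[\phi]=(\langle\phi,e_1\rangle,\langle\phi,e_2\rangle)$. Let $w_\phi\in H^1_0(R)$ be the solenoidal field such that
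\[
\int_R\nabla w_\phi:\nabla\varphi=\langle\phi,\varphi(X+\eps\,\cdot)\rangle\qquad\text{for all solenoidal }\varphi\in H^1_0(R).
\]
In the variable $y=(x-X)/\eps$, the trace of $w_\phi$ on the body is $S_\eps\phi$, where
\[
S_\eps=S^0_\eps+\eps N_\eps,\qquad S^0_\eps\phi=\mathbb E*\phi+\big(\ell\,\I+\mathbb H(X,X)\big)[\phi],\qquad\|N_\eps\|_{\mathcal Z'\to\mathcal Z}\le C .
\]
This follows from $\mathbb E(\eps y)=\mathbb E(y)+\ell\,\I$ and the smoothness of $\mathbb H$.

Let $\rho$ be a rigid velocity and suppose that $S_\eps\phi=\rho(X+\eps\,\cdot)$, so that $w_\phi=\rho$ in the body. Let $(u,p)$ be the Stokes flow past the clamped body, with $u$ extended by zero inside it. Since $\int_R\nabla u^0:\nabla w_\phi=0$ and $u-u^0\in H^1_0(R)$,
\begin{equation}\label{recip}
-\int_{\partial(X+\eps B^\theta)}\mathbb T(u,p)n\cdot\rho=-\int_R\nabla(u-u^0):\nabla w_\phi=\langle\phi,u^0(X+\eps\,\cdot)\rangle .
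\end{equation}
In the same way, the resistance coefficient between $\rho$ and a second rigid velocity $\rho'$ is $\langle\phi,\rho'(X+\eps\,\cdot)\rangle$.

{\it Inversion of $S_\eps$.} If $[\phi]=0$, then $\langle\phi,\mathbb E*\phi\rangle=\int_{\R^2}|\nabla(\mathbb E*\phi)|^2\ge C^{-1}\|\phi\|^2$, because the elements of $\mathcal Z$ have compactly supported solenoidal extensions with controlled $H^1$ norm. By the Lax-Milgram Theorem on $\{[\phi]=0\}$, the map $(\phi,c)\mapsto(\mathbb E*\phi+c,[\phi])$ is an isomorphism from $\mathcal Z'\times\R^2$ onto $\mathcal Z\times\R^2$. Let $\Xi_\theta f$ be the density $\phi$ that it assigns to the data $(f,0)$. The equation $S^0_\eps\phi=f$ reads
\[
\mathbb E*\phi+c=f,\qquad[\phi]-\big(\ell\,\I+\mathbb H(X,X)\big)^{-1}c=0,
\]
which is a perturbation of size $O(1/\ell)$ of that isomorphism. Hence $S^0_\eps$ and $S_\eps$ have uniformly bounded inverses for small $\eps$, and
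\begin{equation}\label{inv}
(S^0_\eps)^{-1}f=\Xi_\theta f+O(\|f\|/\ell),\qquad\big|[(S^0_\eps)^{-1}f]\big|\le C\|f\|/\ell .
\end{equation}
If $f$ is constant, the unperturbed solution is $(\phi,c)=(0,f)$, and therefore
\begin{equation}\label{const}
[S_\eps^{-1}f]=f/\ell+O(|f|/\ell^{2}).
\end{equation}

{\it The mean torque.} Let $\phi=S_\eps^{-1}y^\perp$ and $\phi^0=(S^0_\eps)^{-1}y^\perp$. Then $\phi=\phi^0-\eps(S_\eps^0)^{-1}N_\eps\phi$, so $[\phi]=[\phi^0]+O(\eps/\ell)$ by \eqref{inv}. Since $\rho_2=\eps y^\perp$, formula \eqref{recip} and a Taylor expansion of $u^0$ give
\begin{equation}\label{torque}
\mathcal T^0=\eps\,[\phi^0]\cdot u^0(X)+\eps^2\big\langle\Xi_\theta y^\perp,\nabla u^0(X)\,y\big\rangle+O(\eps^2/\ell).
\end{equation}
The first term is in general the largest, but its mean over $\theta$ is exactly zero. Indeed $B^{\theta+\pi}=-B^\theta$, the kernel $\mathbb E$ is even and $y^\perp$ is odd, so that $[\phi^0]$ changes sign under $\theta\mapsto\theta+\pi$. By rotational invariance, the second pairing equals $\langle\Xi_0y^\perp,Q_\theta^T\nabla u^0(X)Q_\theta y\rangle$. As $\nabla u^0$ is traceless, the mean of $Q_\theta^T\nabla u^0(X)Q_\theta y$ is $\frac12\curl u^0(X)\,y^\perp$. Thus
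\[
\frac1{2\pi}\int_0^{2\pi}\mathcal T^0\,d\theta=\eps^2\Big(\frac{\kappa_B}2\curl u^0(X)+O(1/\ell)\Big),\qquad\kappa_B=\langle\Xi_0y^\perp,y^\perp\rangle .
\]
Here $\kappa_B>0$ by the coercivity above, since $y^\perp$ is not constant. We differentiate in $h$ and note that $\partial_\theta\mathcal L^0$ has zero mean. This proves \eqref{mean}.

{\it Other sizes.} In the definition of $\Phi_q$ we may replace the rigid motion by a similarity. The proof of Theorem \ref{fluid}(i), applied to the Stokes system, then shows that $a^0$ is analytic in $(\eps,q)$ on the set $\{\eps>0,\ \eps r_B+|h|<H\}$. By \eqref{mean}, $a^0(\eps,\cdot)\not\equiv0$ for all small $\eps$. So some Taylor coefficient of $a^0(\eps,\cdot)$ at $q=0$ is a nontrivial analytic function of $\eps\in(0,H/r_B)$, and its zeros are isolated. For every other $\eps$, the zero set of $a^0(\eps,\cdot)$ is closed and has measure zero.\qed

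\section{Proof of Theorems \ref{main} and \ref{stable}}\label{sec-proof}

\subsection{The impedance of the fluid}\label{sub-imp}

Let $E_j=\nabla^\perp(\chi\psi_j)$, where $\psi_1=Q_{\theta_*-\theta}e_2\cdot x^\perp$ and $\psi_2=\frac12|x-h_*e_2|^2$. Then $P_qE_j=\rho_j$ near $B_q$. For $\eta\in\R^2$ write $E\eta=\eta_1E_1+\eta_2E_2$, and define $\rho\eta$ similarly. The fields that satisfy the boundary conditions in \eqref{FSI} are
\[
u=P_q(\lambda s+E\dot q+v),\qquad v\in\D .
\]
Multiply \eqref{NS} by $\varphi=P_q(E\eta+v')$, with $(\eta,v')\in\mathcal H:=\R^2\times L^2_\sigma$, and use Newton's law. The pressure drops out and we find
\begin{equation}\label{weak}
\int_{\Omega_q}(\partial_tu-\Delta u+u\cdot\nabla u)\cdot\varphi+2\int_{\partial B_q}\mathbb D(u)n\cdot\rho\eta+\big(M\ddot q+\nabla\Pi(q)\big)\cdot\eta=0 .
\end{equation}
Conversely, \eqref{weak} with $\eta=0$ provides a pressure, and then \eqref{weak} gives Newton's law. Pulled back to $\Omega$, it becomes an equation in $\mathcal H$ for $Y=(\dot q,v)$:
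\begin{equation}\label{abs}
\mathcal M(q)\dot Y+\mathcal N(\lambda,q,Y)+(\nabla\Pi(q),0)=0 .
\end{equation}
Here $\mathcal M(q)$ is the bounded coercive operator with quadratic form $M\dot q\cdot\dot q+\|P_q(E\dot q+v)\|_{L^2}^2$, and it is analytic in $q$. The map $\mathcal N$ does not involve $M$ or $\Pi$. It is a polynomial of degree two in $(\lambda,Y)\in\R^3\times\D$, with coefficients analytic in $q$, and its part quadratic in $v$ is bounded by $C\|v\|_{H^2}\|v\|_{H^1}$. So $w=(q,\dot q,v)$ solves $\dot w=\mathcal G(w,\lambda)$, with $\mathcal G$ analytic from an open subset of $X_1\times\R$ to $X_0$, where
\[
X_1=\R^4\times\D,\qquad X_0=\R^4\times L^2_\sigma .
\]

Consider an equilibrium in position $q_*$. Inserting $e^{zt}(\xi,v)$ as perturbation of $(q,v)$ in the linearization of \eqref{abs}, we obtain $\mathbb L(z)(\xi,v)=0$, where
\[
\mathbb L(z)=\begin{pmatrix}z^2M+\nabla^2\Pi+\mathsf C(z)&\mathsf E(z)\\ \mathsf B(z)&z+\A\end{pmatrix}:\ \mathbb C^2\times\D\to\mathbb C^2\times L^2_\sigma .
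\]
The blocks $\mathsf B,\mathsf C$ are polynomials of degree two in $z$. The block $\mathsf E(z)=z\mathsf E_1+\mathsf E_0$ has $\mathsf E_1$ bounded on $L^2_\sigma$ and $\mathsf E_0$ bounded on $\D$. These blocks and $\A$ depend analytically on $\lambda$ and on the steady flow, and not at all on $M$ or $\Pi$. For $-z$ outside the spectrum of $\A$, define the \emph{impedance} $Z$ and the characteristic matrix $\Delta$ by
\begin{equation}\label{imp}
Z(z)=\mathsf C(z)-\mathsf E(z)(z+\A)^{-1}\mathsf B(z),\qquad\Delta(z)=z^2M+\nabla^2\Pi+Z(z).
\end{equation}
Thus $-Z(z)\xi e^{zt}$ is the linearized force produced by the displacement $\xi e^{zt}$. For an equilibrium at a nearby position $q$ the same formulas hold, with $z+\A$ replaced by $z\mathsf G(q)+\A$, where $\mathsf G$ is analytic and $\mathsf G(q_*)$ is the identity. Along a branch of nondegenerate flows, $Z=Z(z;\lambda,q)$ is therefore analytic in all its variables.

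\begin{lemma}\label{lin}
\begin{enumerate}
\item[(i)] The linearization $\mathsf L$ of $\mathcal G$ at an equilibrium generates an analytic semigroup on $X_0$, with domain $X_1$ and compact resolvent.
\item[(ii)] Where $Z$ is defined, the eigenvalues of $\mathsf L$ are the zeros of $\det\Delta$, with the same algebraic multiplicities.
\item[(iii)] For a nondegenerate flow, $Z(0)=-\partial_q\F$. For $\lambda=0$, $Z(z)=zD^0+O(z^2)$.
\item[(iv)] The operator $\A$ has finitely many eigenvalues with nonpositive real part, and $|Z(z)|\le C(1+|z|^2)$ for $\re z\ge0$ and $|z|$ large. If $\lambda$ is small and $q$ is near $q_*$, then $Z$ is defined for all $\re z\ge0$ and this bound holds there uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The viscous terms in \eqref{weak} define the operator $\mathcal S$ on $\mathcal H$ associated with the closed coercive form $2\|\mathbb D(P_q(E\dot q+v))\|_{L^2}^2$ on $\R^2\times W$. By Stokes regularity its domain is $\R^2\times\D$. Hence $\mathcal M^{-1}\mathcal S$ is positive and self-adjoint for the scalar product given by $\mathcal M$. All the other terms of $\mathsf L$ are bounded from $\R^4\times W$ to $X_0$, because the steady flow belongs to $L^\infty\cap W^{1,4}$. This proves (i).

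Eliminating $\dot q$ and then $v$ shows that $z-\mathsf L$ and $\operatorname{diag}(\Delta(z),\mathrm{Id})$ differ by invertible analytic factors. Such factors preserve multiplicities \cite{GS}, which gives (ii).

For $z=0$ the second row of $\mathbb L$ is the $q$-derivative of the steady problem, so $Z(0)=-\partial_q\F$. For $\lambda=0$ the force is that of the flow solving $zu-\Delta u+\nabla p=0$ with $u=z\rho\xi$ on the body, and (iii) follows.

Finally, $\A$ is a lower-order perturbation of the Stokes operator. For $\re z\ge0$ and $|z|$ large, $(z+\A)^{-1}$ is thus $O(1/|z|)$ on $L^2_\sigma$ and $O(1)$ from $L^2_\sigma$ to $\D$. For $\lambda=0$ and $q=q_*$ the analogous bounds hold on the whole half-plane, and they persist for nearby $(\lambda,q)$ by a Neumann series. Inserting them in \eqref{imp} gives (iv).
\end{proof}

\subsection{Bifurcation and stability of periodic solutions}

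We quote the Hopf theorem for fully nonlinear parabolic equations, with the exchange of stability; see \cite[Sections I.8, I.9, I.12]{Kielhofer} and also \cite{CR,DPL}.

\begin{theorem}\label{hopf}
Let $X_1$ be densely and compactly embedded in $X_0$, and let $\mathcal G:X_1\times\R\to X_0$ be analytic near an analytic branch of zeros $w_\lambda$. Assume that the linearization at $\lambda_*$ generates an analytic semigroup with domain $X_1$, and that the spectral conditions of Definition \ref{def-flutter} hold, with eigenvector $\varphi$. Then $\dot w=\mathcal G(w,\lambda)$ has a smooth family of periodic solutions in $C(\R;X_1)\cap C^1(\R;X_0)$, with
\[
\lambda=\lambda_*+\lambda_2\sigma^2+O(\sigma^4),\quad\omega_\sigma=\omega+\omega_2\sigma^2+O(\sigma^4),\quad w=w_\lambda+2\sigma\re(\varphi e^{i\omega_\sigma t})+O(\sigma^2).
\]
If $\lambda_2\ne0$ and $\sigma\neq0$ is small, the two Floquet multipliers that tend to $1$ as $\sigma\to0$ are $1$ and a real number. The latter is smaller than $1$ exactly when $\lambda_2\re z'(\lambda_*)>0$.
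\end{theorem}

We need to know how $\lambda_2$ depends on $\beta$. Assume that $Z$ is defined at $0$, $i\omega$ and $2i\omega$. Let $\Delta(i\omega)\xi=0$ and $\Delta(i\omega)^T\eta=0$, with $|\xi|=|\eta|=1$. The dot product of complex vectors is taken bilinear. The kernel of $\mathbb L(i\omega)$ is spanned by $\varphi=(\xi,-(i\omega+\A)^{-1}\mathsf B(i\omega)\xi)$, and its range is the kernel of
\[
\varphi^*(f_1,f_2)=\eta\cdot\big(f_1-\mathsf E(i\omega)(i\omega+\A)^{-1}f_2\big).
\]
Moreover $\varphi^*\partial_z\mathbb L\varphi=\eta\cdot\Delta'(i\omega)\xi$. Differentiating the eigenvalue equation along the branch gives $\varphi^*\partial_\lambda\mathbb L\varphi=-z'(\lambda_*)\,\eta\cdot\Delta'(i\omega)\xi$.

Now insert the expansions of Theorem \ref{hopf} in \eqref{abs}. The terms of order $\sigma^2$ are found by applying $\mathbb L(0)^{-1}$ and $\mathbb L(2i\omega)^{-1}$ to quadratic expressions in $\varphi,\bar\varphi$, and they do not involve $\beta$. At order $\sigma^3$, the first harmonic $\varphi_3$ satisfies
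\[
\mathbb L(i\omega)\varphi_3+i\omega_2\partial_z\mathbb L\varphi+\lambda_2\partial_\lambda\mathbb L\varphi=f-\big(3\beta|b\cdot\xi|^2(b\cdot\xi)b,\,0\big).
\]
Here $f$ is built from $\varphi$, the terms of order $\sigma^2$, and the derivatives of $\mathcal N$ and $\mathcal M$. We apply $\varphi^*$, divide by $\eta\cdot\Delta'(i\omega)\xi$ and take real parts:
\begin{equation}\label{dir}
\lambda_2\re z'(\lambda_*)=3\beta|b\cdot\xi|^2\re\frac{(b\cdot\xi)(b\cdot\eta)}{\eta\cdot\Delta'(i\omega)\xi}-\re\frac{\varphi^*f}{\eta\cdot\Delta'(i\omega)\xi}.
\end{equation}

\begin{lemma}\label{orbit}
An equilibrium is exponentially stable if all its eigenvalues have negative real part, and unstable if one has positive real part. Suppose that a structure flutters, that $\pm i\omega$ are the only eigenvalues with nonnegative real part at $\lambda_*$, and that $\lambda_2\re z'(\lambda_*)>0$. Then, for small $\sigma\ne0$, the periodic solutions attract as in Theorem \ref{stable}{\rm(iii)}.
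\end{lemma}

\begin{proof}
Let $\mathbb X=H^1(0,1;X_0)\cap L^2(0,1;X_1)$. By the proof of Lemma \ref{lin}(i), its trace space is $\mathcal Y=\R^4\times W$. By the structure of $\mathcal N$, the map $w\mapsto\mathcal G(w,\lambda)$ is analytic from $\mathbb X$ to $L^2(0,1;X_0)$ near an equilibrium. A generator of an analytic semigroup on a Hilbert space has maximal $L^2$ regularity \cite{deSimon}. Hence the Implicit Function Theorem solves $\partial_\tau w=T\mathcal G(w,\lambda)$, $w(0)=w_0$, for $w_0$ near the equilibrium in $\mathcal Y$ and $T$ near any given positive value. Uniqueness follows from the same estimates on short time intervals. The time-$T$ map is thus analytic in $(T,w_0,\lambda)$, and its derivative at the equilibrium is the compact operator $e^{T\mathsf L}$. The first two claims are now the principle of linearized stability for maps \cite[Section 5.1]{Henry}.

As $\sigma\to0$, the monodromy operator of the periodic solution converges in norm to $e^{2\pi\mathsf L/\omega}$. This operator has the double eigenvalue $1$, and the rest of its spectrum lies in a disk of radius less than $1$. By Theorem \ref{hopf}, for small $\sigma\ne0$ the multiplier $1$ is simple and all the others lie in the open unit disk. The Poincar\'e map is therefore a contraction near its fixed point, in an equivalent norm. The return times converge geometrically to the period, which gives the asymptotic phase.
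\end{proof}

\subsection{Choice of the springs}

We replace $\theta$ by $r\theta$, so that $M=m\I$. This divides both $a^0$ and $\sqrt{\det D^0}$ by $r$. We write $N\simeq(n_0,n,n_3)$, with $n=(n_1,n_2)$, when
\[
N=n_0\I+\begin{pmatrix}n_1&n_2\\ n_2&-n_1\end{pmatrix}+n_3J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The eigenvalues of $N$ are $n_0\pm(n\cdot n-n_3^2)^{1/2}$. Along a branch of nondegenerate flows in position $q_*$, decompose
\begin{equation}\label{AD}
Z(i\omega;\lambda,q_*)=A+i\omega D,\qquad A\simeq(\alpha_0,\alpha,a),\qquad D\simeq(d_0,d,\hat d\,),
\end{equation}
with $A$ and $D$ real. They are analytic functions of $(\omega,\lambda)$, even in $\omega$. By Lemma \ref{lin}(iii), on the branch of small solutions and near $(\omega,\lambda)=(0,0)$,
\begin{equation}\label{small}
a=a^0\lambda+O(\lambda^2+\omega^2),\qquad\alpha=\alpha^0\lambda+O(\lambda^2+\omega^2),\qquad D=D^0+O(|\lambda|+\omega^2),
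\end{equation}
for some $\alpha^0\in\R^2$, where $D^0\simeq(d_0^0,d^0,0)$ and $|d^0|<d_0^0$.

Let $S\simeq(0,k,0)$ be real and put $y=k+\alpha$. The eigenvalues of $S+Z(i\omega)$ are
\[
\nu_{1,2}=\alpha_0+i\omega d_0\pm(\mu_1+i\omega\mu_2),
\]
where the real numbers $\mu_1,\mu_2$ satisfy
\[
\mu_1^2-\omega^2\mu_2^2=|y|^2-a^2-\omega^2(|d|^2-\hat d^2),\qquad\mu_1\mu_2=y\cdot d-a\hat d .
\]
For $d_0\ne0$ define
\begin{equation}\label{G}
\Gamma=a^2\Big(1+\frac{\hat d^2}{d_0^2}\Big)-\omega^2\big(d_0^2-|d|^2+\hat d^2\big),\qquad
G=|y|^2-\frac{(y\cdot d)^2}{d_0^2}+\frac{2a\hat d\,y\cdot d}{d_0^2}-\Gamma .
\end{equation}
Substituting the two relations above, one finds $G=(d_0^2-\mu_2^2)(\omega^2+\mu_1^2/d_0^2)$. Therefore
\begin{equation}\label{sign}
\im\nu_1+\im\nu_2=2\omega d_0,\qquad\im\nu_1\,\im\nu_2=\frac{\omega^2G}{\omega^2+\mu_1^2/d_0^2}.
\end{equation}

Suppose that $d_0\ne0$ and $\Gamma>0$ at $(\omega,\lambda_*)$. We choose $k$ so that, at $\lambda_*$,
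\begin{equation}\label{choice}
y=y_*,\qquad\text{where}\quad y_*\cdot d=0,\quad|y_*|^2=\Gamma .
\end{equation}
Then $G(\lambda_*)=0$. By \eqref{sign}, exactly one eigenvalue, say $\nu_1(\lambda_*)=:\nu_*$, is real. With $k$ fixed,
\begin{equation}\label{Theta}
\partial_\lambda G(\lambda_*)=2y_*\cdot\Big(\partial_\lambda\alpha+\frac{a\hat d}{d_0^2}\,\partial_\lambda d\Big)-\Theta,\qquad\Theta:=\partial_\lambda\Gamma-\frac{2a\hat d}{d_0^2}\,d\cdot\partial_\lambda\alpha .
\end{equation}
Both $y_*$ and $-y_*$ are admissible in \eqref{choice}. So, if $\Theta\ne0$, one of them gives $\partial_\lambda G(\lambda_*)\ne0$.

\begin{proposition}\label{design}
Consider a nondegenerate flow at $(\lambda_*,q_*)$, and $\omega>0$ such that no integer multiple of $i\omega$ is an eigenvalue of $\A$. Assume that $d_0\ne0$ and $\Gamma>0$, that \eqref{choice} holds, and that $\partial_\lambda G(\lambda_*)\ne0$. Set
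\[
K=(m\omega^2-\nu_*)\I+S,\qquad q_0=q_*-K^{-1}\F(\lambda_*,q_*).
\]
For fixed $b$, $\beta$ and all large $m$, the structure flutters at $(\lambda_*,q_*)$ with frequency $\omega$, and $\re z'(\lambda_*)$ has the sign of $-d_0\,\partial_\lambda G(\lambda_*)$. Moreover, $b$ and $\beta>0$ can be chosen independently of $m$ so that $\lambda_2\re z'(\lambda_*)>0$ for all large $m$.
\end{proposition}

\begin{proof}
{\it Equilibria.} For large $m$ the matrix $K$ is positive definite. With $x=q-q_*$, the equation $\nabla\Pi=\F$ reads
\[
\omega^2x+\tfrac1m\big((S-\nu_*\I)x+\beta(b\cdot x)^3b+\F(\lambda_*,q_*)-\F(\lambda,q_*+x)\big)=0 .
\]
On any compact interval containing $\lambda_*$ on which the flow stays nondegenerate, it has a solution $x$ that is analytic in $(\lambda,1/m)$ up to $1/m=0$. This solution vanishes for $\lambda=\lambda_*$ and for $1/m=0$. At these equilibria,
\begin{equation}\label{Delta}
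\Delta(z)=\big(m(z^2+\omega^2)-\nu_*\big)\I+N,\qquad N=S+Z(z;\lambda,q_*+x)+3\beta(b\cdot x)^2b\otimes b .
\end{equation}

{\it Crossing.} For $(z,\lambda)=(i\omega,\lambda_*)$ the matrix $N$ does not depend on $m$ and has the simple eigenvalue $\nu_*$. Let $\nu(z,\lambda,1/m)$ be its analytic continuation, and put $z=i\omega+\zeta/m$. Near $(\zeta,\lambda,1/m)=(0,\lambda_*,0)$, the determinant of $\Delta$ is the product of a factor close to $\nu_2-\nu_*\neq0$ and of
\[
2i\omega\zeta+\zeta^2/m+\nu(i\omega+\zeta/m,\lambda,1/m)-\nu_* .
\]
In a neighborhood that does not depend on $m$, this function has a unique zero $\zeta(\lambda,1/m)$. The zero is simple and analytic, and
\begin{equation}\label{zeta}
\zeta(\lambda_*,1/m)=0,\qquad\re\zeta(\lambda,0)=-\frac{\im\nu_1(\lambda)}{2\omega}.
\end{equation}
By \eqref{sign}, $\partial_\lambda\im\nu_1(\lambda_*)$ is nonzero and has the sign of $d_0\partial_\lambda G(\lambda_*)$. With Lemma \ref{lin}(ii), this proves that $i\omega$ is simple and crosses the imaginary axis in the stated direction.

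{\it Non-resonance.} By Lemma \ref{lin}(iv), at $\lambda_*$ we have $\Delta(ij\omega)=m\omega^2(1-j^2)\I+O(1+j^2)$, uniformly in $j\in\mathbb Z$ and in $m$. For large $m$ these matrices are invertible for all $j\ne\pm1$, with inverses of size $O(1/m)$. Hence the structure flutters.

{\it Direction of the bifurcation.} The vectors $\xi,\eta,\varphi$ do not depend on $m$, and $\mathbb L(0)^{-1}$, $\mathbb L(2i\omega)^{-1}$ are bounded uniformly in $m$ by the previous step. The derivatives of $\mathcal N$ and $\mathcal M$ do not involve $m$. So $\varphi^*f$ in \eqref{dir} is bounded, independently of $m$, $b$ and $\beta$. Since $\Delta'(i\omega)=2im\omega\I+Z'(i\omega)$,
\[
2m\omega\,\lambda_2\re z'(\lambda_*)=3\beta|b\cdot\xi|^2\big(\im(b\cdot\mathcal Pb)+O(1/m)\big)+O(1),\qquad\mathcal P=\frac{\xi\otimes\eta}{\xi\cdot\eta}.
\]
The matrix $\mathcal P=(N-\nu_2\I)/(\nu_1-\nu_2)$ is the spectral projection for $\nu_*$, and $\nu_1-\nu_2=2(\mu_1-i\omega d_0)$. Thus $\mathcal P\simeq(\frac12,\mathsf p,\mathsf p_3)$ with $\mathsf p=(y_*+i\omega d)/(2\mu_1-2i\omega d_0)$, and by \eqref{choice}
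\[
\im\mathsf p\cdot y_*=\frac{\omega d_0\,\Gamma}{2(\mu_1^2+\omega^2d_0^2)}\ne0 .
\]
The symmetric part of $\im\mathcal P$ is therefore traceless and nonzero. So there is a real $b$ with $\im(b\cdot\mathcal Pb)>0$, and in particular $b\cdot\xi\ne0$. It suffices to take first $\beta$ large and then $m$ large.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We evaluate $a$, $d_0$ and $\Theta$ at $\omega=0$ along the curve of Theorem \ref{fluid}(iii). By \eqref{small}, for small $\lambda>0$,
\[
a=a^0\lambda+O(\lambda^2),\qquad d_0>0,\qquad\hat d=O(\lambda),\qquad\Theta=2(a^0)^2\lambda+O(\lambda^2).
\]
Hence $a\,d_0\,\Theta\ne0$ on the initial part of the curve.

Near any point of the curve, take a local analytic parameter $t$. The operator $\A(t)$ is analytic, Fredholm of index zero, and invertible except at isolated points. So $\A(t)^{-1}$ is meromorphic, by the analytic Fredholm theorem. By \eqref{imp}, the matrices $A=Z(0)$ and $D=Z'(0)$ are polynomials in $\A^{-1}$ with analytic coefficients, and so they are meromorphic too. The function $\lambda(t)$ is not locally constant, because nondegenerate solutions are isolated for fixed $\lambda$. Therefore $\partial_\lambda=\lambda'(t)^{-1}\partial_t$ preserves meromorphic functions.

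A function that is locally meromorphic along the curve and vanishes on an interval vanishes identically. Applying this to $a$ and $d_0$, and then to $\Theta$, we see that their zeros are isolated. Thus every bounded interval contains only finitely many $t>0$ at which the flow is degenerate or $a\,d_0\,\Theta=0$. Let $\mathcal E$ be the set of the corresponding values of $\lambda$. Since $\lambda(t)\to+\infty$, the set $\mathcal E$ is finite in every bounded interval, and every $\lambda_*>0$ is attained on the curve.

Let $\lambda_*\notin\mathcal E$. At $\omega=0$ we have $d_0\ne0$, $\Gamma>0$ and $\Theta\ne0$, and this remains true for small $\omega>0$. The operator $\A$ is invertible and has finitely many imaginary eigenvalues. So, after discarding countably many $\omega$, no integer multiple of $i\omega$ is one of them. By \eqref{Theta}, Proposition \ref{design} applies, and Theorem \ref{hopf} gives the periodic solutions. With the stated choice of $b$ and $\beta$ we have $\lambda_2\ne0$, which proves the last assertion.
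\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
{\it The sign of $G$.} We use the branch of small solutions. Since $\det D^0=(d^0_0)^2-|d^0|^2$, from \eqref{range} and \eqref{small} we get
\[
\Gamma(\lambda_*)=(a^0)^2\lambda_*^2-\omega^2\det D^0+O(\lambda_*^3)\ge(1-\vartheta^2)(a^0)^2\lambda_*^2+O(\lambda_*^3)>0
\]
for small $\Lambda$. Choose the sign in \eqref{choice} so that $y_*\cdot\alpha^0\le0$. For $\lambda=\varrho\lambda_*$ with $0\le\varrho\le1$, we have $y=y_*-(1-\varrho)\lambda_*\alpha^0+O(\lambda_*^2)$ and $y_*=O(\lambda_*)$. Then \eqref{G} gives
\[
\frac G{\lambda_*^2}=(1-\varrho^2)(a^0)^2-2(1-\varrho)\frac{y_*\cdot\alpha^0}{\lambda_*}+(1-\varrho)^2\Big(|\alpha^0|^2-\frac{(\alpha^0\cdot d^0)^2}{(d_0^0)^2}\Big)+O(\lambda_*).
\]
The remainder is $O(\lambda_*)$ in $C^1[0,1]$, by analyticity, and it vanishes at $\varrho=1$. The second and third terms are nonnegative. Hence $G\ge\frac12(1-\varrho)(a^0)^2\lambda_*^2$ for small $\Lambda$. In particular $\partial_\lambda G(\lambda_*)<0$. As $d_0>0$, \eqref{sign} shows that
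\begin{equation}\label{upper}
\im\nu_2>0\ \text{ for }0\le\lambda\le\lambda_*,\qquad\im\nu_1>0\ \text{ for }0\le\lambda<\lambda_* .
\end{equation}
We take the structure of Proposition \ref{design}, with $b$ and $\beta$ as in its last assertion. Then $\re z'(\lambda_*)>0$ and $\lambda_2>0$ for large $m$.

{\it The rest of the spectrum.} We claim that, for large $m$ and $0\le\lambda\le\lambda_*$, the only eigenvalues with $\re z\ge0$ are $\pm i\omega$ at $\lambda=\lambda_*$. Otherwise there are other such pairs $(z,\lambda)$ along a sequence $m\to\infty$. By \eqref{Delta} and Lemma \ref{lin}(iv), $m|z^2+\omega^2|\le C(1+|z|^2)$. Thus, up to conjugation, $z=i\omega+\zeta/m$ with $\zeta$ bounded. Let $(\bar\lambda,\zeta_\infty)$ be a limit point of $(\lambda,\zeta)$. By \eqref{Delta}, $\nu_*-2i\omega\zeta_\infty$ is an eigenvalue of $S+Z(i\omega;\bar\lambda,q_*)$, and its imaginary part is $-2\omega\re\zeta_\infty\le0$. By \eqref{upper}, $\bar\lambda=\lambda_*$ and $\zeta_\infty=0$. So eventually $\zeta$ is the zero $\zeta(\lambda,1/m)$ in \eqref{zeta}. Its real part is strictly increasing in $\lambda$ on a fixed neighborhood of $\lambda_*$ and vanishes at $\lambda_*$. This forces $\lambda=\lambda_*$ and $z=i\omega$, a contradiction.

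Statements (ii) and (iii) now follow from Theorem \ref{hopf} and Lemma \ref{orbit}.

{\it Uniqueness of the equilibrium.} By Theorem \ref{fluid}, for $\Lambda$ small and $0\le\lambda\le2\Lambda$ the force $\F(\lambda,\cdot)$ is single-valued on $[-h_1,h_1]\times\R$. It is periodic in $\theta$, hence uniformly Lipschitz. Since $\nabla^2\Pi\ge(m\omega^2-C)\I$, the map $\nabla\Pi-\F(\lambda,\cdot)$ is strictly monotone for large $m$. The equilibrium found in Proposition \ref{design} is therefore the only one, which proves (i).
\end{proof}

\section{Symmetric configuration: the circular cylinder}\label{sec-sym}

We now take the Poiseuille data $V_{\rm in}=V_{\rm out}=H^2-x_2^2$, and we let $B$ be the disk of radius $\eps$ centred at $-\delta e_1$, with $0\le\delta<\eps$. The centre of mass thus lies at distance $\delta$ downstream of the geometric centre. The configuration $q=0$ is symmetric about the axis of the channel. By uniqueness, the small steady flow is symmetric and exerts neither lift nor torque, as in \cite[Section 6]{BG}. So $q=0$ is an equilibrium for every potential \eqref{pot} with $q_0=q_*=0$. Flutter breaks this symmetry.

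\begin{theorem}\label{cyl}
Let $\eps$ be small enough.
\begin{enumerate}
\item[(i)] If $\delta=0$, then Theorems \ref{main} and \ref{stable} hold with $q_*=q_0=0$, and the equilibria from which the oscillations bifurcate are symmetric.
\item[(ii)] If $\delta>0$ is small enough, there is a positive definite matrix $K_0$ with the following property. Let $m>0$ and $r>0$ be arbitrary, and let $K=\kappa K_0$ and $q_0=q_*=0$, with $\kappa>0$ small. Then the structure flutters at $q=0$ for some $\lambda_c=\kappa+O(\kappa^2)$, and the symmetric equilibrium is exponentially stable for $0\le\lambda<\lambda_c$. For suitable $b$ and $\beta$, the periodic solutions exist for $\lambda$ slightly larger than $\lambda_c$ and attract as in Theorem \ref{stable}{\rm(iii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $a^0$ does not depend on $\theta$, so $a^0(0)\ne0$ by \eqref{mean}. Along the curve of Theorem \ref{fluid}(iii), the difference between the flow and its mirror image is locally analytic and vanishes initially. Hence it vanishes identically. Thus $\F(\lambda,0)=0$, so that $q_0=0$ and $q_\lambda\equiv0$ in Proposition \ref{design}.

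(ii) {\it The Stokes forces.} The centre of the disk is $c=(-\delta\cos\theta,\,h-\delta\sin\theta)$. Let $(f_1,f_2)$ and $f_3$ be the Stokes force and the torque about $c$. They depend only on $c$. In the coordinates $(c_2,\theta)$ the generalized force is $\F^0=(f_2,\,f_3+\delta f_1\sin\theta)$. Its Jacobian at $q=0$ is
\[
N=\begin{pmatrix}\partial_2f_2&0\\ \partial_2f_3&\delta f_1\end{pmatrix},\qquad\text{evaluated at }c=(-\delta,0).
\]
In these coordinates, $D^0=(D_{jk})$ is the resistance matrix for vertical translation and rotation about $c$. We apply Section \ref{sec-circ} to the unit disk with $X=c$. Then $[\phi^0]=0$ in \eqref{torque}, by symmetry, and \eqref{recip}--\eqref{torque} give
\[
D_{11}=\frac{1+o(1)}\ell,\quad f_1=\frac{H^2+o(1)}\ell,\quad D_{22}=\eps^2(\kappa_B+o(1)),\quad\partial_2f_3=\eps^2(\kappa_B+o(1)).
\]
By reflection in $x_1$ and linearity, $f_2$ and $D_{12}$ are odd in $c_1$. Their derivatives up to order two are bounded uniformly in $\eps$, so $|\partial_2f_2|+|D_{12}|\le C\delta$. Consequently $\gamma:=\tr((D^0)^{-1}N)$ satisfies
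\[
\gamma\det D^0=\delta f_1D_{11}+D_{22}\,\partial_2f_2-D_{12}\,\partial_2f_3=\delta\,\frac{H^2+o(1)}{\ell^2}.
\]
We fix $\eps$ small. As $\delta\to0$, the number $\gamma$ is positive and of exact order $\delta$, we have $\det N=O(\delta^2)$, and the antisymmetric part of $N$ has a nonzero limit.

{\it The springs.} Change coordinates linearly so that $D^0=\I$, and write $N\simeq(\gamma/2,n,n_3)$. Then $|n|^2-n_3^2=O(\delta^2)$ and $|n|$ stays away from zero. Let $K_0\simeq(\frac\gamma2,\frac\gamma4\frac n{|n|},0)$, which is positive definite. For $0\le\varrho\le2$ and $\delta$ small,
\begin{equation}\label{trdet}
\tr(K_0-\varrho N)=\gamma(1-\varrho),\qquad\det(K_0-\varrho N)=\frac{3\gamma^2}{16}+\varrho\Big(\frac{\gamma|n|}2+O(\delta^2)\Big)>0 .
\end{equation}

{\it The spectrum.} Fix $\delta$ and $M$. For $\lambda=0$ and $K=0$, the operator $\mathsf L$ is block triangular. Its spectrum consists of the double eigenvalue $0$ and of the negative spectrum of $-\mathcal M^{-1}\mathcal S$. For $K=\kappa K_0$ and $\lambda=\kappa\varrho$ with $\kappa$ small, it therefore has exactly two eigenvalues near $0$, and the others remain in the open left half-plane. By Lemma \ref{lin}(iii),
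\[
\kappa^{-1}\Delta(\kappa\zeta)=\zeta\I+K_0-\varrho N+O(\kappa),
\]
with an analytic remainder. By \eqref{trdet}, the two small eigenvalues have positive product and sum $\kappa(\gamma(\varrho-1)+O(\kappa))$, where the error is $O(\kappa)$ in $C^1[0,2]$. They thus have negative real part until they cross the imaginary axis, transversally and away from $0$, at some $\varrho=1+O(\kappa)$. So the structure flutters there, and Lemma \ref{orbit} gives the stability for $\lambda<\lambda_c$.

Finally $\Delta'(i\omega)=\I+O(\kappa)$, while $\xi\cdot\eta$ stays away from zero as $\kappa\to0$. The quotients $(b\cdot\xi)(b\cdot\eta)/(\eta\cdot\Delta'(i\omega)\xi)$ for $b=e_1$ and $b=e_2$ therefore add up to $1+O(\kappa)$, and one of them has positive real part. For this $b$ and large $\beta$, the right-hand side of \eqref{dir} is positive. The quartic term does not affect the linearization at $q=0$, and Lemma \ref{orbit} concludes the proof.
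\end{proof}

\section{An application: flutter speed of the deck of a bridge}\label{sec-bridge}

Following \cite[Section 7]{BG}, we regard $B$ as the cross-section of the deck of a suspension bridge and $R$ as a wind tunnel. Two rows of hangers, attached at horizontal offsets $l_1\ne l_2$, store the energy $\frac12k_1(h+l_1\theta)^2+\frac12k_2(h+l_2\theta)^2$ in the linear regime. Every positive definite $K$ can be written in this way. For the wind we take a quadratic profile $V$ that vanishes at the ground and has $V''\neq0$. The exactly linear profile used in \cite{BG} is not covered by Theorem \ref{circ}.

By Theorems \ref{main} and \ref{circ}, no smooth cross-section is safe by virtue of its shape alone. A designer can instead ask for a wind speed below which a given frequency cannot be excited, whatever the masses and the springs. For $a^0(q_*)\neq0$, set
\[
\lambda_{\rm fl}(\omega)=\frac{\sqrt{\det D^0(q_*)}}{|a^0(q_*)|}\;\omega .
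\]

\begin{corollary}\label{speed}
Let $a^0(q_*)\ne0$ and $\vartheta\in(0,1)$, and let $\omega>0$ and $\lambda_*>0$ be small enough. If $\lambda_*\le\vartheta\lambda_{\rm fl}(\omega)$, no structure has an equilibrium at $(\lambda_*,q_*)$ with eigenvalue $i\omega$. If $\lambda_*\ge\lambda_{\rm fl}(\omega)/\vartheta$, some structure flutters at $(\lambda_*,q_*)$ with frequency $\omega$ and performs stable oscillations for slightly larger $\lambda$.
\end{corollary}

\begin{proof}
The second claim is Theorem \ref{stable}. For the first, suppose that $\Delta(i\omega)\xi=0$ with $\xi\neq0$. Since $M$ and $\nabla^2\Pi$ are real and symmetric, \eqref{AD} gives
\begin{equation}\label{work}
0=\im\big(\bar\xi\cdot Z(i\omega)\xi\big)=\bar\xi\cdot\big(\omega D^{\rm sym}-iaJ\big)\xi ,
\end{equation}
where $D^{\rm sym}$ is the symmetric part of $D$. The Hermitian matrix on the right has positive trace. By \eqref{small}, its determinant is
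\[
\omega^2\det D^{\rm sym}-a^2\ge(1-\vartheta^2)\,\omega^2\det D^0+O(\omega^3)>0 .
\]
So it is positive definite, which contradicts \eqref{work}.
\end{proof}

Identity \eqref{work} says that the fluid does no net work over one period; this is the aerodynamic energy criterion of Nissim \cite{Nissim}. For small $\lambda$ and $\omega$ it cannot hold when $\xi$ is a multiple of a real vector. The oscillations of Theorem \ref{stable} are therefore neither purely vertical nor purely torsional: the deck heaves and twists, and the two motions are out of phase.

\end{document}
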